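# Fair logarithmic scores for multivariate ensemble forecasts without the assumption of normality

Claude

*Autonomous unpublished manuscript*

**Abstract**

The logarithmic score evaluates a predictive density, but an ensemble supplies only a finite sample. The available ensemble size adjustments assume normally distributed members and recover the score of a normal density. Here, this assumption is removed. We derive a score in closed form from determinants of the distances between the members and the observation. It has no tuning parameter and is strictly fair in every dimension and for every ensemble with at least three members. As the ensemble grows, its expectation converges to the logarithmic score of the density that the members sample. The density only has to be bounded and to have a finite logarithmic moment.

This score transforms like the logarithmic score under translations, rotations and a common change of scale. A second result shows that the same can be achieved for all affine transformations: in every dimension, there are strictly fair, affine equivariant ensemble scores that converge in the mean to the logarithmic score for all bounded densities with sufficiently many moments. The second result is an existence theorem.

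*Keywords:* affine equivariance, ensemble forecast, fair score, forecast verification, kriging, logarithmic score

## 1 Introduction

Probabilistic weather forecasts are usually issued as ensembles and compared by means of proper scores (Gneiting and Raftery, 2007). Among these, the logarithmic score (Good, 1952) has a special position. It applies to vectors of any dimension, its differences do not depend on the units of the components, and its expected excess over a perfect forecast is the Kullback–Leibler divergence. However, it requires a density, which an ensemble does not provide.

A score of a finite ensemble is called fair if its expectation is optimal when the members and the observation sample the same distribution (Fricker et al., 2013; Ferro, 2014). Fair scores allow forecast systems to be developed with few members (Leutbecher, 2019), and they serve as loss functions for machine-learned ensembles (Lang et al., 2026). Siegert et al. (2019) obtained a fair logarithmic score for scalar, normally distributed members. Leutbecher and Baran (2025) extended it to $p$-variate normal members and ensemble sizes $n>p+2$, and Baran and Leutbecher (2025) treated the related Box ordinate transform. Leutbecher and Baran also documented substantial departures from normality in operational ensembles. In that situation, their adjustment is an approximation. Moreover, its large ensemble limit is equivalent to the score of Dawid and Sebastiani (1999), which depends on the forecast only through two moments.

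Without normality, one has had to choose between fairness and the logarithmic score. The energy score has a fair version for general distributions, but it is a different score and responds weakly to errors in correlations (Scheuerer and Hamill, 2015). Nearest neighbour estimates of the log density (Kozachenko and Leonenko, 1987) and entropies of kernel matrices (Bach, 2022) come with no guarantee of fairness for a finite ensemble. For discrete outcomes, Frongillo et al. (2022) showed that a fixed number of members implements exactly those proper divergences that are polynomial in the forecast. This excludes the logarithmic score, which they recover with a random and unbounded number of members. The obstruction persists for densities: along a mixture $(1-t)f_0+tf_1$, the expectation of an ensemble score is a polynomial in $t$, and the log density is not.

The natural goal is therefore a sequence of scores that is exactly fair at each ensemble size and has the logarithmic score as its limit. Theorem 1 provides such a sequence in closed form. Theorem 2 shows that one can also retain the affine equivariance of the Gaussian score, so that units and linear recombinations of the components are irrelevant at each ensemble size. To our knowledge, both results are new.

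Several ingredients have precedents. We use the representation of proper scores by concave functionals (Gneiting and Raftery, 2007). Functionals based on volumes of random simplices were studied by Pronzato et al. (2017), and the concavity of our log determinants is closely related to results of Bapat (1988) and Anari et al. (2019, Theorem 1.7). Lemma 1 combines the local nondeterminism of Pitt (1978) with a form of the screening effect in kriging (Stein, 2002). A logarithmic moment is also the natural condition for nearest neighbour entropy estimates (Devroye and Györfi, 2022). The versions needed here are proved below.

Section 2 derives the explicit score and its limit. The affine equivariant scores are constructed in Section 3. Section 4 discusses the use and the limitations of the results, and Section 5 concludes.

## 2 Derivation

Let $\mathcal P$ be the convex set of distributions $P$ on $\mathbb R^p$ that have a bounded density $f$ and satisfy $\int\log(1+|x|)\,dP<\infty$. The logarithmic score $\operatorname{LogS}(P;y)=-\log f(y)$ is then $P$-integrable, and its mean is the entropy $\operatorname{Ent}(P)$.

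An ensemble score is a function $s(\boldsymbol x;y)$ of the members $\boldsymbol x=(x_1,\dots,x_n)$ and the observation $y$. For independent members $X_i\sim P$, write
$$S(P;y)=\mathsf E\,s(X_1,\dots,X_n;y),\qquad S(P;Q)=\int S(P;y)\,dQ(y).$$
The score is *strictly fair* if $S(P;Q)>S(Q;Q)$ for all distinct $P,Q\in\mathcal P$.

For an invertible affine map $g(x)=Ax+a$, put $J(g)=\log|\det A|$, and let $gP$ be the image of $P$. Then $\operatorname{LogS}(gP;gy)=\operatorname{LogS}(P;y)+J(g)$. Accordingly, $s$ is called *equivariant* under $g$ if $s(g\boldsymbol x;gy)=s(\boldsymbol x;y)+J(g)$.

The explicit score is built from
$$\Delta(x_1,\dots,x_n)=\det\Big[\tfrac12\big(|x_i-x_n|+|x_j-x_n|-|x_i-x_j|\big)\Big]_{i,j=1}^{n-1},\qquad \Delta(x_1)=1. \tag{1}$$
We also need, for a non-empty set $A\subset\mathbb R^p$,
$$\sigma^2(y\mid A)=\inf\Big\{\sum_i\lambda_i|y-a_i|-\frac12\sum_{i,j}\lambda_i\lambda_j|a_i-a_j|\ :\ a_i\in A,\ \sum_i\lambda_i=1\Big\}, \tag{2}$$
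where the sums are finite and the weights are real. This is the ordinary kriging variance for a linear variogram. It is also the smallest energy score attainable by giving signed weights to the points of $A$. Let $\gamma_p=p\,\mathsf E\log\sigma^2(0\mid\Pi)$, where $\Pi$ is a Poisson process of unit intensity on $\mathbb R^p$. This constant is finite by Lemma 1 below, and it cancels in score differences.

Denote by $\boldsymbol x^{i\to y}$ the ensemble in which the $i$th member is replaced by the observation, and define
$$\operatorname{LogS}^D_n(\boldsymbol x;y)=\frac p{n-1}\sum_{i=1}^n\log\Delta(\boldsymbol x^{i\to y})-p\log\Delta(\boldsymbol x)+\frac{\log (n-1)!}{n-1}-\gamma_p. \tag{3}$$

**Theorem 1.** *For all $p\ge1$ and $n\ge3$, the score (3) is strictly fair and is equivariant under translations, orthogonal maps and dilations. For every $P\in\mathcal P$, its expectation satisfies*
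$$S_n(P;y)\longrightarrow\operatorname{LogS}(P;y)\qquad(n\to\infty)$$
*at every Lebesgue point $y$ of $f$ with $f(y)>0$, and in $L^1(P)$.*

In particular, $S_n(P;Q)-S_n(Q;Q)$ converges to the Kullback–Leibler divergence $\operatorname{KL}(Q\|P)$ whenever $dQ/dP$ is bounded. The proof treats fairness and the limit separately.

### 2.1 Scores from concave functionals

A *kernel* of degree $n$ is a symmetric measurable function $h$ of $n$ points that is integrable under every product of members of $\mathcal P$, also when one argument is held fixed. We call $H(P)=\int h\,dP^{\otimes n}$ a *polynomial*. Sums and products of polynomials are polynomials, and the degree can be raised by averaging over subsets of the arguments.

Derivatives $H'(P;\nu)$ and $H''(P;\nu)$ are always taken along a segment in $\mathcal P$ that contains $P$, where $\nu$ is the difference of its end points. Thus $\nu$ has total mass zero. We abbreviate $\int\psi\,d\nu$ by $\nu(\psi)$.

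The score associated with $h$ is
$$s(\boldsymbol x;y)=\sum_{i=1}^nh(\boldsymbol x^{i\to y})-(n-1)h(\boldsymbol x). \tag{4}$$
It is equivariant under $g$ if $h(g\boldsymbol x)=h(\boldsymbol x)+J(g)$, in which case we call $H$ equivariant too. Taking expectations gives
$$S(P;Q)=H(P)+H'(P;Q-P). \tag{5}$$
Hence $S(Q;Q)=H(Q)$, and by Taylor's formula (4) is strictly fair if $H''(P;\nu)<0$ whenever $\nu\ne0$. With independent $Z_i\sim P$,
$$H''(P;\nu)=n(n-1)\,\mathsf E\iint h(x,x',Z_1,\dots,Z_{n-2})\,d\nu(x)\,d\nu(x'). \tag{6}$$
Terms of the integrand that do not depend on both $x$ and $x'$ drop out.

Finally, for a measurable map $e$ into the closed unit ball of a separable Hilbert space, let
$$\kappa(e;\nu):=\sum_{k\ge1}\frac1k\Big|\int e(x)^{\otimes2k}\,d\nu(x)\Big|^2=-\iint\log\big(1-\langle e(x),e(x')\rangle^2\big)\,d\nu(x)\,d\nu(x'). \tag{7}$$
The equality follows from the logarithmic series whenever the last integral converges absolutely.

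### 2.2 Kriging variance

For finitely supported signed measures $\mu$ of total mass zero,
$$-\frac12\iint|x-x'|\,d\mu\,d\mu=c_p\int|\hat\mu(\xi)|^2|\xi|^{-p-1}\,d\xi$$
with a constant $c_p>0$ (see, e.g., Székely and Rizzo, 2013). This defines an inner product. In it, (1) is the Gram determinant of the vectors $\delta_{x_i}-\delta_{x_n}$, and (2) is the squared distance from $\delta_y$ to the affine hull of $\{\delta_a:a\in A\}$. Therefore $\Delta$ is symmetric and is positive for distinct points, and
$$\Delta(x_1,\dots,x_n)=\prod_{j=1}^{n-1}\sigma^2(x_{j+1}\mid x_1,\dots,x_j). \tag{8}$$

Let $\mathcal W$ be the space of real functions $u(x)=u(0)+\int(e^{i\xi\cdot x}-1)w(\xi)\,d\xi$ with finite seminorm $|u|_{\mathcal W}^2=c_p^{-1}\int|w|^2|\xi|^{p+1}d\xi$. Hilbert space duality gives
$$\sigma^2(y\mid A)=\max\{u(y)^2:\ |u|_{\mathcal W}\le1,\ u=0\text{ on }A\}. \tag{9}$$
Note that $|u(\cdot/R)|_{\mathcal W}^2=R^{-1}|u|_{\mathcal W}^2$. Write $B_R$ for the open ball of radius $R$ about the origin.

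**Lemma 1.** *Let $\rho=\operatorname{dist}(y,A)>0$.*

*(a) There is $c>0$, depending only on $p$, such that $c\rho\le\sigma^2(y\mid A)\le\rho$.*

*(b) As $R\to\infty$, both $\sigma^2(y\mid A\cap B_R)$ and $\sigma^2(y\mid A\cup B_R^c)$ converge to $\sigma^2(y\mid A)$.*

*Proof.* Fix a smooth function $\chi$ with compact support in $B_1$ that equals one near the origin, and put $\chi_R=\chi(\cdot/R)$.

The upper bound in (a) follows from (2) with a single point. The lower bound follows from (9) with a multiple of $\chi_\rho(\cdot-y)$.

The first limit in (b) is immediate from (2). For the second, it suffices to prove
$$|\chi_Ru-u|_{\mathcal W}\to0\qquad\text{for every }u\in\mathcal W. \tag{10}$$
Indeed, if $u$ attains the maximum in (9), then $\chi_Ru$ vanishes on $A\cup B_R^c$ and equals $u(y)$ at $y$ for large $R$. By (9) and (10), $\liminf\sigma^2(y\mid A\cup B_R^c)\ge\sigma^2(y\mid A)$. The reverse inequality holds by monotonicity.

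Since $|\chi_R|_{\mathcal W}\to0$, we may assume $u(0)=0$ in (10). Split the integral defining $u$ at $|\xi|=1$. By the Cauchy–Schwarz inequality, the low frequencies give a smooth function, each of whose derivatives is $O(|u|_{\mathcal W})$ on $B_1$. The high frequencies give a constant plus an element of the Sobolev space of order $(p+1)/2$, both of size $O(|u|_{\mathcal W})$. Multiplication by $\chi$ is bounded on that space, so $|\chi u|_{\mathcal W}\le C|u|_{\mathcal W}$. By scaling, the same bound holds for every $\chi_R$.

It is now enough to check (10) on the dense set of functions $u=\psi-\psi(0)$ with $\psi\in C_c^\infty$. For these, $\chi_Ru-u=\psi(0)(1-\chi_R)$ when $R$ is large, and the seminorm of this function tends to zero. ∎

### 2.3 Fairness

The score (3) is the score (4) associated with
$$h_n=\frac{p\log\Delta+\log(n-1)!}{n-1}-\gamma_p .$$
By (8) and Lemma 1(a), $|h_n|\le C_n\big(1+\sum_{i<j}\big|\log|x_i-x_j|\big|\big)$, so $h_n$ is a kernel. Equivariance holds because $\Delta$ depends only on distances and is homogeneous of degree $n-1$.

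Fix distinct points $Z=(Z_1,\dots,Z_{n-2})$. For $x\notin Z$, let $e_Z(x)$ be the unit vector along the component of $\delta_x-\delta_{Z_1}$ orthogonal to all $\delta_{Z_i}-\delta_{Z_1}$. Factorising the Gram determinant gives
$$\Delta(x,x',Z)=\Delta(Z)\,\sigma^2(x\mid Z)\,\sigma^2(x'\mid Z)\,\big(1-\langle e_Z(x),e_Z(x')\rangle^2\big).$$
Hence (6) and (7) yield
$$H_n''(P;\nu)=-pn\,\mathsf E\,\kappa(e_Z;\nu)\le0.$$

Suppose that $\kappa(e_Z;\nu)=0$. Then $\nu$ annihilates the algebra generated by the constants and the bounded functions $\langle e_Z(\cdot),a\rangle\langle e_Z(\cdot),a'\rangle$. As $\Delta>0$ for distinct points, $e_Z(x)\ne\pm e_Z(x')$ when $x\ne x'$. Countably many of these functions therefore separate the points outside $Z$, and so they generate the Borel sets there. The measure $\nu$ does not charge $Z$, so the monotone class theorem gives $\nu=0$. Thus (3) is strictly fair.

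### 2.4 Ensemble size dependence

Define
$$Y_j(y)=\log j+p\log\sigma^2(y\mid X_1,\dots,X_j),\qquad w_j(y)=\mathsf E\,Y_j(y),\qquad \bar w_j=\int w_j\,dP.$$
By (4) and (8), the expected score has the exact representation
$$S_n(P;y)=\frac1{n-1}\sum_{j=1}^{n-1}\bar w_j-\gamma_p+\frac n{n-1}\big(w_{n-1}(y)-\bar w_{n-1}\big). \tag{11}$$
It therefore suffices to show that
$$w_j(y)\to\gamma_p-\log f(y) \tag{12}$$
at the points specified in Theorem 1 and in $L^1(P)$. For then $\bar w_j\to\gamma_p+\operatorname{Ent}(P)$, and (11) tends to $-\log f(y)$ in both senses.

*Convergence in distribution.* Let $y$ be a Lebesgue point with $f(y)>0$, and let $\Xi_j=\{j^{1/p}(X_i-y):i\le j\}$. Then $Y_j(y)=p\log\sigma^2(0\mid\Xi_j)$.

The number of points of $\Xi_j$ in $B_R$ is binomial with mean tending to $f(y)\operatorname{vol}(B_R)$. Their conditional density tends to the uniform one in $L^1$. Thus $\Xi_j\cap B_R$ converges in total variation to $\Pi'\cap B_R$, where $\Pi'=f(y)^{-1/p}\Pi$. Moreover,
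$$\sigma^2(0\mid\Xi_j\cup B_R^c)\le\sigma^2(0\mid\Xi_j)\le\sigma^2(0\mid\Xi_j\cap B_R),$$
where the upper bound is infinite if the intersection is empty. Both bounds depend only on $\Xi_j\cap B_R$. Let $j\to\infty$ and then $R\to\infty$, and apply Lemma 1(b) to $\Pi'$. It follows that $Y_j(y)$ converges in distribution to $p\log\sigma^2(0\mid\Pi)-\log f(y)$.

*Uniform integrability.* Let $\rho_j=\min_{i\le j}|X_i-y|$. By Lemma 1(a), $Y_j(y)-\log(j\rho_j^p)$ is bounded by a constant. Put
$$\underline f(y)=\inf_{0<r\le1}r^{-p}P(|X-y|\le r),$$
which is positive at the points considered. For all $t>0$,
$$\Pr(j\rho_j^p\le t)\le C\|f\|_\infty t,\qquad \Pr\big(j\min(\rho_j,1)^p>t\big)\le e^{-\underline f(y)t},\qquad \log^+\rho_j\le\log^+|X_1-y|.$$
These bounds show that the $Y_j(y)$ are uniformly integrable, which proves (12) pointwise. They also give
$$|w_j(y)|\le C_P\big(1+\log^+(1/\underline f(y))+\log(1+|y|)\big). \tag{13}$$

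*Convergence in $L^1(P)$.* Every $y\in B_R$ with $\underline f(y)<t$ is the centre of a closed ball of radius $r\le1$ and probability below $tr^p$. By the Besicovitch covering theorem (Mattila, 1995, Theorem 2.7), countably many of these balls cover all such $y$, with an overlap bounded in terms of $p$. The balls lie in $B_{R+1}$, so their total probability is at most $Ct(R+1)^p$. Choosing $R=t^{-1/(2p)}$ gives
$$P(\underline f<t)\le P\big(|X|\ge t^{-1/(2p)}\big)+Ct^{1/2},\qquad 0<t<1.$$
By the logarithmic moment condition, this is integrable against $dt/t$. Hence the right-hand side of (13) is $P$-integrable, and dominated convergence completes the proof of Theorem 1. ∎

## 3 Affine equivariance

At finite ensemble size, the score (3) depends on the choice of a Euclidean metric. Standardising by the ensemble covariance would remove this dependence, but it would invalidate the proof of fairness. Averaging over all coordinate systems is not available either, because the affine group has no invariant mean for $p\ge2$ (see Bondar and Milnes, 1981). Nevertheless, the following holds.

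**Theorem 2.** *Let $p\ge1$ and $k_p=(2p+4)(2p+5)+1$. There are $n$-member ensemble scores, $n\ge p+3$, that are strictly fair and equivariant under all invertible affine maps, and whose expectations satisfy*
$$\int\big|S_n(P;y)-\operatorname{LogS}(P;y)\big|\,dP(y)\longrightarrow0$$
*for every $P\in\mathcal P$ with a finite moment of order $k_p$.*

The construction starts from the expected log determinant of the ensemble covariance. It adds a smooth minimum, over all coordinate systems, of corrections that turn this Gaussian sharpness term into a cross entropy. A second concave functional leaves enough room to replace the result by a polynomial.

Let $\mathcal P_m$ consist of those $P\in\mathcal P$ whose density and $k_p$th absolute moment are both at most $m$. Let $q_0\propto e^{-|x|^4}$, and let $\psi_1,\psi_2,\dots$ be dense in $C_c^\infty(\mathbb R^p)$ for the supremum norm. Define densities $q_j\propto e^{\psi_j}q_0$ and put $\ell_j=-\log q_j$.

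The Donsker–Varadhan formula states that
$$\operatorname{KL}(P\|q_0)=\sup_\psi\Big\{P(\psi)-\log\int e^\psi q_0\Big\},$$
where $\psi$ ranges over bounded continuous functions (Dupuis and Ellis, 1997, Lemma 1.4.3). By bounded convergence, the $\psi_j$ suffice. Hence
$$\inf_jP(\ell_j)=\operatorname{Ent}(P) \tag{14}$$
for every $P\in\mathcal P$ with a finite fourth moment.

Sections 3.1–3.5 prove the following statement, from which Theorem 2 is deduced in Section 3.6.

**Proposition 1.** *For every $m$ there is an affine equivariant polynomial $H$ such that $H''(P;\nu)<0$ for all $P\in\mathcal P$ and $\nu\neq0$, and*
$$\operatorname{Ent}(P)-\frac1m\le H(P)\le\min_{j\le m}P(\ell_j)+\frac1m\qquad\text{for all }P\in\mathcal P_m. \tag{15}$$

Until Section 3.6, $m$ is fixed, and $c,C$ denote positive constants that depend only on $p$, $m$ and $q_1,\dots,q_m$.

### 3.1 A norm for signed measures

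Write $\tilde x=(1,x)\in\mathbb R^{p+1}$. For a finite signed measure $\nu$ on $\mathbb R^p$, define $\nu^\circ$ on the unit sphere of $\mathbb R^{p+1}$ by dividing the mass at $x$ equally between $\pm\tilde x/|\tilde x|$. With $\nu_l^\circ$ its spherical harmonic component of degree $l$, put
$$\|\nu\|^2=\sum_{l\ge0}(1+l)^{-2p}\|\nu^\circ_l\|_{L^2}^2 .$$
This is the Sobolev norm of order $-p$. Its square is the quadratic form of a continuous function on the product of two spheres, so $\|\nu\|$ is bounded by a multiple of the total variation.

If $\psi(x)=\Psi(\tilde x/|\tilde x|)$ for a smooth even function $\Psi$, let $[\psi]$ be the $C^p$ norm of $\Psi$. The standard properties of Sobolev spaces give
$$|\nu(\psi)|+\|\psi\nu\|\le C[\psi]\,\|\nu\|. \tag{16}$$
Likewise, $|\iint\psi\,d\nu\,d\nu|\le C_\psi\|\nu\|^2$ for a smooth, compactly supported function $\psi$ of two points.

For a positive definite matrix $W$ of order $p+1$, define
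$$e_W(x)=\frac{W^{-1/2}\tilde x}{(1+\tilde x^\top W^{-1}\tilde x)^{1/2}},\qquad u_W(x)=\frac{W^{-1/2}\tilde x}{|W^{-1/2}\tilde x|}.$$
For $\nu$ of total mass zero, we have
$$\kappa(u_W;\nu)\ge c_W\|\nu\|^2, \tag{17}$$
with $c_W>0$ uniform over compact sets of positive definite matrices.

To see this for $W=I$, use the Funk–Hecke and Rodrigues formulae (Atkinson and Han, 2012, Chapter 2). They state that convolution with $F(\langle u,u'\rangle)$ multiplies harmonics of degree $l$ by a dimensional constant times
$$\frac{2^{-l}}{\Gamma(l+p/2)}\int_{-1}^1F^{(l)}(t)(1-t^2)^{l+p/2-1}\,dt .$$
These multipliers are non-negative for $F(t)=t^{2k}/k$, so they may be summed over $k$. For the sum $F(t)=-\log(1-t^2)$ and even $l\ge2$, a beta integral gives a constant times $(l-1)!/(l+p-1)!$, which is at least $c(1+l)^{-2p}$. The components $\nu_l^\circ$ with $l=0$ or $l$ odd vanish. This proves (17) for $W=I$. A general $W$ acts by a diffeomorphism of the sphere, which changes the Sobolev norm by a locally bounded factor.

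### 3.2 Sharpness

For a set $I$ of $p+1$ indices, let $\det\tilde x_I$ be the determinant with columns $\tilde x_i$, $i\in I$. Its modulus is the product of the successive heights of the simplex with these vertices. For any proper affine subspace $F$ and $t<1$,
$$P(\operatorname{dist}(X,F)\le t)\le P\big(|X|>t^{-1/(2p)}\big)+C\|f\|_\infty t^{1/2}.$$
Hence $\log|\det\tilde x_I|$ is a kernel, and its second moment is bounded on $\mathcal P_m$. By the Cauchy–Binet formula, the log determinants below are kernels too.

For $N\ge p+3$, consider the equivariant polynomial
$$H_0(P)=\frac12\,\mathsf E\log\det\Big(\frac1N\sum_{i=1}^N\tilde X_i\tilde X_i^\top\Big).$$
The determinant is that of the ensemble covariance with divisor $N$. We have
$$H_0(P)\to\operatorname{Shp}(P):=\tfrac12\log\det\operatorname{Cov}(P)\quad\text{uniformly on }\mathcal P_m\text{ as }N\to\infty. \tag{18}$$
Indeed, the matrix converges uniformly in probability, and its limits lie in a compact set of positive definite matrices. Its log determinant is also bounded in $L^2$. For the positive part, use the trace. For the negative part, divide the sample into blocks of size $p+1$, drop the remainder and use the concavity of $\log\det$.

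The identity
$$\det(W+\tilde x\tilde x^\top+\tilde x'\tilde x'^\top)=\det W\,(1+\tilde x^\top W^{-1}\tilde x)(1+\tilde x'^\top W^{-1}\tilde x')\big(1-\langle e_W(x),e_W(x')\rangle^2\big) \tag{19}$$
together with (6) and (7) gives
$$\Gamma_0(P;\nu):=-H_0''(P;\nu)=\frac{N(N-1)}2\,\mathsf E\,\kappa(e_W;\nu),\qquad W=\sum_{i=1}^{N-2}\tilde Z_i\tilde Z_i^\top. \tag{20}$$

We need a second polynomial whose second derivative controls $\|\nu\|$. Let $G$ be the affine group, equipped with a right-invariant Haar measure $dg$.

**Lemma 2.** *There is an equivariant polynomial $H_1$ of degree $p+3$, bounded on $\mathcal P_m$, such that $\Gamma_1:=-H_1''$ is positive for $\nu\ne0$ and has the following property. Let $b:(\mathbb R^p)^{p+1}\to[0,1]$ be smooth, with compact support in the set of non-degenerate simplices, and let $v(P)=\int b\,dP^{\otimes(p+1)}$. Then $\int_Gv(gP)\,dg$ is a finite constant, and*
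$$v(P)\|\nu\|^2+\int_Gv(gP)\|g\nu\|^2\,dg\le C_b\,\Gamma_1(P;\nu). \tag{21}$$

*Proof.* Give each of $p+3$ points an independent weight $t_i$, equal to $1$ or $\tau\ge1$ with probability one half. Let $r$ be the number of points given the second weight, and put
$$H^\tau(P)=\tfrac12\,\mathsf E\log\Big[\tau^{-\min(r,p+1)}\det\sum_it_i\tilde X_i\tilde X_i^\top\Big].$$
By Cauchy–Binet, the bracket lies between $\min_I(\det\tilde X_I)^2$ and $\sum_I(\det\tilde X_I)^2$, and it converges as $\tau\to\infty$. By dominated convergence, $H^\tau$ and its second derivatives tend to those of an equivariant polynomial $H^\infty$. Set $H_1=(H^1+H^\infty)/2$.

Apply (19) to the weighted points. In the second derivative, each choice of weights for $Z_1,\dots,Z_{p+1}$ makes a contribution of the same sign, and we retain only the choice where all equal one. With $W=\sum_{i\le p+1}\tilde Z_i\tilde Z_i^\top$, this gives
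$$-(H^\tau)''\ge c\,\mathsf E\sum_{k\ge1}\frac1k\big|\nu(e_W^{\otimes2k})+\nu(e_{W/\tau}^{\otimes2k})\big|^2 .$$
Add the corresponding bound for $\tau=1$ and use $|a+a'|^2+|a|^2\ge|a'|^2/2$. Then
$$-(H^\tau+H^1)''\ge c\,\mathsf E\,\kappa(e_{W/\tau};\nu).$$
Since $e_{W/\tau}\to u_W$, Fatou's lemma yields $\Gamma_1(P;\nu)\ge c\,\mathsf E\,\kappa(u_W;\nu)$. This is positive for $\nu\ne0$ by (17).

The quantity $\kappa(u_W;\nu)$ does not change when the simplex $Z$ and the measure $\nu$ are both transformed by $g$. Thus (17) gives
$$b(gZ)\|g\nu\|^2\le C_b\,b(gZ)\,\kappa(u_W;\nu).$$
The group $G$ acts simply transitively on ordered non-degenerate simplices, so $\int_Gb(gZ)\,dg$ is a finite constant. Now take expectations over $Z$, once with $g$ the identity and once after integration over $G$. ∎

By equivariance, $\Gamma_i(gP;g\nu)=\Gamma_i(P;\nu)$ for $i=0,1$.

### 3.3 Corrections in a fixed coordinate system

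Let $0<\varepsilon\le1/4$ and $\theta=1-2\varepsilon$. Let $L$ be a large integer, and take $N=L^{2p+5}$ in $H_0$. Choose a smooth cutoff $\varphi_1$ with values in $[0,1]$ that equals one on $B_1$ and vanishes outside $B_2$, and write $\varphi=\varphi_1(\cdot/L)$. Define
$$M(P)=P(\varphi\,\tilde x\tilde x^\top),\qquad\omega(P)=P(1-\varphi),\qquad \Omega(P)=N^{2p+4}\omega(P)-N^{2p+3}\|(1-\varphi)P\|^2,$$
and, for $j\le m$,
$$U_j(P)=P(\varphi\ell_j)-\frac\theta2\log\det\big(M(P)+I/L\big)+\Omega(P). \tag{22}$$
For large $L$,
$$\tfrac12N^{2p+4}\omega\le\Omega\le N^{2p+4}\omega. \tag{23}$$

On $\mathcal P_m$ we have $\omega\le mL^{-k_p}$, so $\Omega\le m/L$ by the choice of $k_p$. Also $M\succeq cI$ there for large $L$. Hence there is a level $T$, independent of $\varepsilon$ and of large $L$, such that $U_j\le T$ on $\mathcal P_m$ for all $j\le m$. We call $P\in\mathcal P$ *active for $j$* if $U_j(P)\le T+1$.

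**Lemma 3.** *For large $L$, the following statements hold with constants and sets independent of $\varepsilon$ and $L$.*

*(a) An active $P$ satisfies $P(\varphi|x|^4)\le C$, $cI\preceq M(P)\preceq CI$ and $\omega(P)\le CN^{-2p-4}$.*

*(b) The function $b$ in Lemma 2 can be chosen so that $v(P)\ge c$ for every active $P$.*

*(c) If $P\in\mathcal P_m$ and $gP$ is active, then $g$ lies in a fixed compact subset of $G$.*

*Proof.* Put $a=P(\varphi|x|^4)$. The first term of (22) is at least $a-C$, and the second is at least $-C\log(3+a)$. As $\Omega\ge0$, both $a$ and $\Omega$ are bounded for active $P$, and $\det(M+I/L)\ge c$. Together with (23), this proves (a).

By (a), there is a fixed ball $B$ with $\int_B\tilde x\tilde x^\top dP\succeq cI$. The integral of $(\det\tilde Z)^2$ over $B^{p+1}$ equals $(p+1)!$ times the determinant of this matrix, and the integrand is bounded. Therefore $Z$ belongs to a fixed compact set of non-degenerate simplices with probability at least $c$. Choosing $b=1$ on that set proves (b).

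For $P\in\mathcal P_m$, the simplex $Z$ lies in a fixed compact set of non-degenerate simplices with probability as close to one as we wish. If $v(gP)\ge c$, some simplex in that set is mapped by $g$ into the support of $b$. This proves (c). ∎

We fix this choice of $b$. By (21), $\|\nu\|^2\le C\,\Gamma_1(P;\nu)$ for active $P$. The next lemma shows that the convex part of $U_j$ is outweighed by the concavity of $H_0$ and $H_1$.

**Lemma 4.** *Given $\varepsilon$, for all sufficiently large $L$ and every $P$ that is active for $j$,*
$$U_j''(P;\nu)\le(1-\varepsilon)\Gamma_0(P;\nu)+\frac\varepsilon4\Gamma_1(P;\nu). \tag{24}$$

*Proof.* Write $M=M(P)$, and put $|V|_M^2=\operatorname{tr}(M^{-1}VM^{-1}V)$ for symmetric $V$. This quantity decreases when $M$ increases in the positive definite order. Therefore
$$U_j''(P;\nu)\le\frac\theta2|M(\nu)|_M^2-2N^{2p+3}\|(1-\varphi)\nu\|^2. \tag{25}$$

Fix a small $\eta>0$. For $W$ as in (20), let $\mathcal E$ be the event
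$$(1-\eta)NM\preceq W\preceq(1+\eta)NM.$$
We claim that $\Pr(\mathcal E)\ge1-\eta$ for large $L$, uniformly over active $P$. To see this, retain each $Z_i$ with probability $\varphi(Z_i)$. All points are retained except on an event of probability at most $N\omega(P)\to0$. The sum over the retained points has mean $(N-2)M$, and its entries have variance $O(N)$ by Lemma 3(a). Chebyshev's inequality gives the claim.

Let $F_W(x)=\tilde x\tilde x^\top/(1+\tilde x^\top W^{-1}\tilde x)$. Keeping only the term $k=1$ in (20), we obtain
$$\Gamma_0(P;\nu)\ge\frac{N-1}{2N(1+\eta)^2}\,\mathsf E\big[\mathbf 1_{\mathcal E}\,|\nu(F_W)|_M^2\big]. \tag{26}$$

In terms of $u=\tilde x/|\tilde x|$, with first coordinate $u_0$, and $\zeta=u^\top W^{-1}u$,
$$F_W=\frac{uu^\top}{u_0^2+\zeta},\qquad\tilde x\tilde x^\top-F_W=\frac{\zeta\,uu^\top}{u_0^2(u_0^2+\zeta)}.$$
On $\mathcal E$, we have $\zeta\ge c/N$, while $\zeta$ and its derivatives are $O(1/N)$. On the support of $\varphi$, we have $|u_0|\ge c/L$, and a derivative of $\varphi$ of order $r$ on the sphere is $O(L^r)$. Differentiating at most $p$ times gives the entrywise bounds
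$$[F_W]\le CN^{p+1},\qquad\big[\varphi(\tilde x\tilde x^\top-F_W)\big]\le CL^{2p+4}/N=C/L.$$

Now decompose
$$M(\nu)=\nu(F_W)+\nu\big(\varphi(\tilde x\tilde x^\top-F_W)\big)-\big((1-\varphi)\nu\big)(F_W).$$
On $\mathcal E$, (16) gives
$$|M(\nu)|_M^2\le(1+\eta)|\nu(F_W)|_M^2+C_\eta\big(L^{-2}\|\nu\|^2+N^{2p+2}\|(1-\varphi)\nu\|^2\big).$$
Average this over $\mathcal E$ and use (25) and (26). The result is
$$U_j''\le\frac{\theta(1+\eta)^3N}{(1-\eta)(N-1)}\Gamma_0+\frac{C_\eta}{L^2}\|\nu\|^2+\big(C_\eta-2N\big)N^{2p+2}\|(1-\varphi)\nu\|^2 .$$
For small $\eta$ and large $L$, the first coefficient is at most $1-\varepsilon$, the second term is at most $\varepsilon\Gamma_1/4$, and the third term is non-positive. ∎

We also need the values of the corrections. For $P\in\mathcal P_m$ and $g$ in a fixed compact set, the moment bound and (23) show that, uniformly as $L\to\infty$,
$$U_j(gP)=(gP)(\ell_j)-\theta\big(\operatorname{Shp}(P)+J(g)\big)+o(1).$$
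Moreover, $(gP)(\ell_j)\ge\operatorname{Ent}(gP)=\operatorname{Ent}(P)+J(g)$. An inactive $gP$ does not affect the infimum of $U_j(gP)$, because $U_j(P)\le T$. Lemma 3(c) therefore gives, uniformly on $\mathcal P_m$,
$$\begin{aligned}\inf_{j\le m,\ g\in G}U_j(gP)&\ge\operatorname{Ent}(P)-\operatorname{Shp}(P)-C\varepsilon-o(1),\\ \min_{j\le m}U_j(P)&\le\min_{j\le m}P(\ell_j)-\operatorname{Shp}(P)+C\varepsilon+o(1).\end{aligned} \tag{27}$$

### 3.4 Combining the coordinate systems

Now $\varepsilon$ and $L$ are fixed so that Lemma 4 applies, and $K$ denotes constants that may depend on them. By (16), on the whole of $\mathcal P$,
$$|U_j|\le K,\qquad|U_j'|+|v'|\le K\|\nu\|,\qquad|U_j''|+|v''|\le K\|\nu\|^2. \tag{28}$$
For $\beta\ge1$, define the $G$-invariant functionals
$$D(P)=e^{-\beta T}+\sum_{j\le m}\int_Gv(gP)^3e^{-\beta U_j(gP)}\,dg,\qquad R(P)=-\frac1\beta\log D(P). \tag{29}$$
Differentiation under the integral is justified by (28) and Lemma 2.

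*Values.* As $\beta\to\infty$, uniformly on $\mathcal P_m$,
$$\inf_{j,g}U_j(gP)-o(1)\le R(P)\le\min_jU_j(P)+o(1). \tag{30}$$
The lower bound holds because $\int_Gv^3\,dg\le C$ and the infimum is at most $T$.

For the upper bound, note that $P(\varphi\ell_j)$, $M(P)$ and $\Omega(P)$ are integrals of fixed continuous functions on the sphere or its square. Hence $g\mapsto U_j(gP)$ is continuous at the identity, uniformly in $P$. On a small neighbourhood of the identity, $gP$ is active and $v(gP)\ge c$. Restricting (29) to such neighbourhoods gives the bound.

*Second derivative.* Let $\pi$ be the measure on pairs $(j,g)$ with density $v(gP)^3e^{-\beta U_j(gP)}/D(P)$. Its total mass is at most one. Where $v(gP)=0$, the integrand in (29) vanishes together with its first two derivatives. Elsewhere, put
$$V=U_j(gP)-\frac3\beta\log v(gP).$$
Differentiation and the Cauchy–Schwarz inequality give
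$$R''=\int V''\,d\pi-\beta\Big[\int V'^2\,d\pi-\Big(\int V'\,d\pi\Big)^2\Big]\le\int V''\,d\pi.$$
By (28),
$$V''\le U_j''(gP;g\nu)+\frac{K\|g\nu\|^2}{\beta\,v(gP)^2}.$$

If $gP$ is active for $j$, then Lemma 3(b), (21), Lemma 4 and the invariance of $\Gamma_0$ and $\Gamma_1$ show that
$$V''\le(1-\varepsilon)\Gamma_0+\Big(\frac\varepsilon4+\frac K\beta\Big)\Gamma_1.$$
For all other pairs, $d\pi\le e^{-\beta}v(gP)^3\,dg$ and $V''\le K\|g\nu\|^2/v(gP)^2$. By (21), these pairs contribute at most $Ke^{-\beta}\Gamma_1$. Consequently, for large $\beta$,
$$R''\le(1-\varepsilon)\Gamma_0+\frac\varepsilon2\Gamma_1\qquad\text{on all of }\mathcal P. \tag{31}$$

### 3.5 Polynomial approximation

Fix such a $\beta$, and let $K$ depend on it as well. Collect the numbers $P(\varphi\ell_j)$, the entries of $M(P)$ and $\Omega(P)$ in a vector $\xi(P)$. Its components are polynomials with bounded kernels, and they obey the bounds in (28). We can write
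$$\sum_je^{-\beta U_j(P)}=\alpha(\xi(P)),$$
where $\alpha$ is smooth near the compact closure of the range of $\xi$.

Choose an ordinary polynomial $\alpha_*$ that approximates $\alpha$ and its first two derivatives to within $\delta$ on that set. Put
$$D_*(P)=e^{-\beta T}+\int_Gv(gP)^3\alpha_*(\xi(gP))\,dg.$$
The integrand has a bounded kernel containing the factor $b(gx_1,\dots,gx_{p+1})$. After integration and symmetrisation, $D_*$ is thus a polynomial with a bounded, $G$-invariant kernel.

The first two derivatives of $v^3$ each retain a factor $v$. Therefore (21), (28) and the Cauchy–Schwarz inequality give
$$|D_*-D|\le K\delta,\qquad|D_*'-D'|\le K\delta\,\Gamma_1^{1/2},\qquad|D_*''-D''|\le K\delta\,\Gamma_1.$$
In the same way, $e^{-\beta T}\le D\le K$, $|D'|\le K\Gamma_1^{1/2}$ and $|D''|\le K\Gamma_1$.

For small $\delta$, both $D$ and $D_*$ take values in a fixed compact subinterval of $(0,\infty)$. On this interval, approximate $-\beta^{-1}\log t$ and its first two derivatives to within $\delta$ by an ordinary polynomial $\lambda$. Then $R_*=\lambda(D_*)$ is a polynomial with a bounded, invariant kernel. By the chain rule,
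$$|R_*-R|\le K\delta,\qquad|R_*''-R''|\le K\delta\,\Gamma_1. \tag{32}$$

Finally, define the equivariant polynomial
$$H=(1-\varepsilon)H_0+\varepsilon H_1+R_*.$$
For small $\delta$, (31) and (32) yield $H''\le-\varepsilon\Gamma_1/4$, which is negative for $\nu\ne0$. By (18), the first two terms of $H$ equal $\operatorname{Shp}(P)+O(\varepsilon)+o(1)$ uniformly on $\mathcal P_m$ as $L\to\infty$. Choose first $\varepsilon$ small, then $L$ large, then $\beta$ large, and finally $\delta$ small. Then (27), (30) and (32) give (15). This proves Proposition 1. ∎

### 3.6 The large ensemble limit

Let $H^{(m)}$ be the polynomial of Proposition 1. We may assume that the degrees $d_m$ increase strictly and that $d_1\ge p+3$. For $d_m\le n<d_{m+1}$, use the score (4) associated with $H^{(m)}$, regarded as a polynomial of degree $n$. For $p+3\le n<d_1$, use the functional $H_1$ of Lemma 2. By Section 2.1, all these scores are strictly fair and affine equivariant.

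Let $P\in\mathcal P$ have a finite moment of order $k_p$, and write $S^{(m)}$ for the expected score associated with $H^{(m)}$. By (14),
$$\delta_m:=\min_{j\le m}P(\ell_j)-\operatorname{Ent}(P)+\frac2m\to0.$$

Take a measurable function $u$ with $|u|\le1$ and $P(u)=0$, and put $P_t=(1+tu)P$ for $0<t<1$. For large $m$, both $P$ and all these $P_t$ belong to $\mathcal P_m$. Concavity, (5) and (15) imply
$$t\int S^{(m)}(P;y)\,u(y)\,dP(y)\ge H^{(m)}(P_t)-H^{(m)}(P)\ge\operatorname{Ent}(P_t)-\operatorname{Ent}(P)-\delta_m.$$
On the other hand,
$$\operatorname{Ent}(P_t)-\operatorname{Ent}(P)=-t\,P(u\log f)-\operatorname{KL}(P_t\|P)\ge-t\,P(u\log f)-t^2.$$

Let $r_m(y)=S^{(m)}(P;y)+\log f(y)$. Taking $t=\delta_m^{1/2}$ and applying these inequalities to both $u$ and $-u$, we obtain
$$|P(r_mu)|\le2\delta_m^{1/2}.$$
Also $|P(r_m)|=|H^{(m)}(P)-\operatorname{Ent}(P)|\le\delta_m$. Let $z$ be the sign of $r_m-P(r_m)$, and choose $u=(z-P(z))/2$. Then
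$$P(|r_m|)\le4\delta_m^{1/2}+\delta_m\to0,$$
which completes the proof of Theorem 2. ∎

## 4 Discussion

The score (3) needs the same input as the energy score, namely the distances between the members and the observation. Border the distance matrix of these $n+1$ points by a row and a column of ones, with a zero in the corner. Up to a common factor, the determinants in (3) are principal minors of this matrix. They follow from its determinant and the diagonal of its inverse, so the cost is $O(n^2p+n^3)$. The ensemble may have fewer members than the predictand has components.

For $p=1$, $\Delta$ is the product of the gaps between the ordered members. In this case $\sigma^2(0\mid\Pi)=ab/(a+b)$ with independent standard exponential variables $a$ and $b$. Hence $\gamma_1=-1-\gamma$, where $\gamma$ is Euler's constant.

Fairness and independence of ensemble size are different properties. By (11), the expectation of (3) depends on $n$, although the true distribution is its unique optimum for every $n$. Systems with different numbers of members can be compared by averaging (3) over subsets of a common size. This preserves strict fairness and gives an expectation that does not depend on the number of available members. As explained in Section 1, no score for a fixed ensemble size can have the logarithmic score itself as its expectation for all $P\in\mathcal P$.

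Several limitations should be kept in mind. The members must be independent, which can fail after postprocessing (Roberts, 2026), and distributions with point masses are excluded. The limits concern expected scores, as is appropriate when many forecast cases are averaged. No rate of convergence has been proved, and the approach to the limit should be expected to be slow in high dimensions. We have not evaluated (3) on forecast data.

The scores of Theorem 2 have very large degrees and are not intended for computation. It remains open whether they can be replaced by a simple formula, and whether the moment condition can be reduced to that of Theorem 1.

## 5 Conclusions

The logarithmic score can be approached by exactly fair ensemble scores without any parametric assumption. Determinants of distances between members and observation give such scores in closed form, in every dimension and for every ensemble with at least three members. Their limit is the logarithmic score of the sampled density itself, so it responds to skewness, multimodality and nonlinear dependence as well as to the mean and the covariance. For bounded densities with sufficiently many moments, strict fairness and convergence to the logarithmic score are also compatible with full affine equivariance.
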